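# Complexity of Intersecting Higher-Order Grammars with Restricted Classes of Finite Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Emptiness of order-$n$ word grammars is $(n-1)$-EXPTIME complete. Asking for a word that is also accepted by each of a list of finite automata can add one exponential. We determine when it does, in terms of the pseudovariety $\mathbf V$ to which the transition monoids of the automata belong. For every $n\ge3$, the problem is $(n-1)$-EXPTIME complete if $\mathbf V\subseteq\mathbf{DS}$, and $n$-EXPTIME complete otherwise. Safety is not assumed. At orders 1 and 2, the same condition separates problems in PSPACE and EXPSPACE from EXPTIME- and 2-EXPTIME-complete ones. As applications, we obtain the exact complexity, for $n\ge 3$, of membership problems in permutation and matrix groups, of membership of compressed words, and of counting constraints written in binary.

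## 1. Introduction

Higher-order grammars model the traces of functional programs, and many verification questions amount to asking whether such a grammar generates a word of a given regular language. For a grammar of order $n\ge2$ and a single automaton, this problem is $(n-1)$-EXPTIME complete [3, 8].

A specification is often a conjunction of many small automata. Their product is exponentially large, and in general the extra exponential cannot be avoided. The intersection problem is PSPACE complete for finite automata alone [9], and EXPTIME complete when a context-free grammar is added [12].

It is therefore natural to restrict the automata algebraically. In the absence of a grammar, Fleischer and Kufleitner [4] showed that the problem for monoids given by their tables is in NP for the pseudovariety $\mathbf{DO}$, and PSPACE complete for every pseudovariety not contained in the larger class $\mathbf{DS}$. For context-free grammars, Lohrey, Rosowski and Zetzsche [10] lowered the bound to PSPACE for group automata. For higher orders we know of no bounds other than the generic ones, $(n-1)$-EXPTIME hardness and membership in $n$-EXPTIME, even for groups.

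This paper closes that gap for all pseudovarieties and all orders $n\ge3$. Let $\mathrm{INT}_n(\mathbf V)$ be the following problem. The input is a word grammar $\mathcal G$ of order at most $n$, and complete deterministic automata $\mathcal A_1,\dots,\mathcal A_k$ whose transition monoids are promised to lie in $\mathbf V$. The question is whether
$$L(\mathcal G)\cap L(\mathcal A_1)\cap\dots\cap L(\mathcal A_k)\neq\emptyset .$$
We prove the following.

1. If $\mathbf V\subseteq\mathbf{DS}$, then $\mathrm{INT}_n(\mathbf V)$ is $(n-1)$-EXPTIME complete for every $n\ge3$. The whole conjunction is then no harder to check than emptiness of the grammar.
2. If $\mathbf V\not\subseteq\mathbf{DS}$, then $\mathrm{INT}_n(\mathbf V)$ is $n$-EXPTIME complete for every $n\ge1$. For $n\geq 3$ the two cases are distinct by the time hierarchy theorem.
3. $\mathrm{INT}_2(\mathbf{DS})$ is in EXPSPACE and $\mathrm{INT}_1(\mathbf{DS})$ is in PSPACE. The latter extends the upper bound of [10] from groups to the largest possible pseudovariety, unless PSPACE = EXPTIME.

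The upper bounds rest on a normal form for derivations. Without changing its value in the monoid, a derivation can be rearranged into exponentially many segments, within each of which every first-order closure behaves uniformly. We then show that an order-2 argument needs only exponentially many intersection types, out of the doubly exponentially many that exist.

Section 2 fixes notation and Section 3 proves the normal form. Section 4 gives the upper and lower bounds, and Section 5 gives applications. Section 6 discusses related work.

## 2. Preliminaries

We write $\exp_0(x)=x$ and $\exp_{j+1}(x)=2^{\exp_j(x)}$.

**Higher-order word grammars.** *Sorts* are given by $\kappa::=\mathsf o\mid\kappa\to\kappa'$, with $\mathrm{ord}(\mathsf o)=0$ and $\mathrm{ord}(\kappa\to\kappa')=\max(\mathrm{ord}(\kappa)+1,\mathrm{ord}(\kappa'))$. The sort $\kappa_1\to\dots\to\kappa_r\to\mathsf o$ has *arity* $r$. Terms of sort $\mathsf o$ are *ground*.

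A *grammar* $\mathcal G=(\Sigma,\mathcal N,\mathcal R,S)$ has letters of sort $\mathsf o\to\mathsf o$, an end marker $\mathsf{end}:\mathsf o$, sorted non-terminals, and a start symbol $S:\mathsf o$. Its rules have the form $A\,x_1\cdots x_r\to u$, with both sides ground applicative terms. A non-terminal may have several rules. The order of $\mathcal G$ is the largest order of a non-terminal. The language $L(\mathcal G)$ consists of the words $a_1\cdots a_l$ such that $S$ rewrites to $a_1(\cdots(a_l\,\mathsf{end}))$ by outermost rewriting.

**Finite monoids.** We use Green's relations and standard facts about them [1]. The idempotent power of $s$ is written $s^\omega$. A $\mathcal J$-class is *regular* if it contains an idempotent. A *pseudovariety* is a class of finite monoids closed under submonoids, quotients and finite products.

The pseudovariety $\mathbf{DS}$ consists of the monoids whose regular $\mathcal J$-classes are closed under multiplication. It contains all groups, all commutative monoids and all idempotent monoids. For an idempotent $e$, let $J_e$ be its $\mathcal J$-class and put
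$$M_e=\{s\in M\mid s\ge_{\mathcal J}e\}.$$
If $M\in\mathbf{DS}$, then $M_e$ is a submonoid [1, §8.1].

The *height* $\mathrm{ht}(e)$ is the largest number of regular $\mathcal J$-classes in a chain with least element $J_e$. The *depth* of $M$ is the largest height of an idempotent. A strict chain of regular $\mathcal J$-classes yields a strict chain of idempotents in the natural order. Hence a monoid of transformations of $q$ points has depth at most $q$, because ranks strictly decrease along such a chain.

Given a morphism $h$ from words to $M$, we call $h(w)$ the *value* of $w$. Throughout, $m=|M|$ and $d$ is the depth of $M$.

**Lemma 2.1.** *Let $M\in\mathbf{DS}$ and let $e\in M$ be idempotent.*

*(i) Suppose that the letters of $w$ have values in $M_e$ and that $h(w)\notin J_e$. Then $w$ consists of at most $m$ factors separated by single letters, where the letters of each factor have values in some $M_{e'}$ with $\mathrm{ht}(e')<\mathrm{ht}(e)$.*

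*(ii) Let $p_0,x_1,y_1,\dots,x_m,y_m\in M_e$ and $p_1,\dots,p_m\in J_e$. There is a non-empty $I\subseteq\{1,\dots,m\}$ such that replacing $x_i$ by $y_i$ for all $i\in I$ leaves $p_0x_1p_1\cdots x_mp_m$ unchanged.*

*Proof.* (i) Call a factor $y$ *complete* if $h(y)^\omega\in J_e$. The empty word is not complete, since otherwise $M_e=J_e$.

A factor $z$ that contains a complete factor $y$ is itself complete. Indeed, $h(y)$ lies in the submonoid $M_{h(z)^\omega}$, so $h(y)^\omega\ge_{\mathcal J}h(z)^\omega\ge_{\mathcal J}e$.

Repeatedly remove the shortest complete prefix of $w$. Suppose this can be done $m$ times. Then two of the $m+1$ resulting prefixes of $w$ have the same value $p$. So $p=p\,h(z)^\omega$ for a complete $z$, which gives $h(w)\in J_e$, a contradiction. Thus $w$ consists of at most $m$ incomplete factors $y$ separated by letters. For each of them take $e'=h(y)^\omega$.

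(ii) Put $u_i=p_0x_1p_1\cdots x_ip_i$ and $v_i=p_0y_1p_1\cdots y_ip_i$. For $i\ge1$, both lie in $J_e$ and are left multiples of $p_i$. By stability of finite monoids, both are $\mathcal L$-equivalent to $p_i$. Hence $u_i=\gamma_iv_i$ for some $\gamma_i\in M$. Put $\gamma_0=1$. There are $i<j$ with $\gamma_i=\gamma_j$, and then
$$u_i\,y_{i+1}p_{i+1}\cdots y_jp_j=\gamma_iv_j=u_j.$$
Take $I=\{i+1,\dots,j\}$. ∎

## 3. Uniform Derivations

In this section a context-free grammar may have infinitely many non-terminals and productions. Its alphabet is finite, and every right-hand side begins with a letter. A node of a derivation tree *lies in* a factor of the yield if the node's own yield is located inside that factor. A factor is *uniform* if any two nodes that lie in it and carry the same non-terminal have yields of the same value.

**Theorem 3.1.** *Let $h$ be a morphism to $M\in\mathbf{DS}$. For every derivation tree there is one with the same root symbol and the same value whose yield is a concatenation of at most $B=(6m^2)^d$ uniform factors.*

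*Proof.* We prove the following by induction on $\mathrm{ht}(e)$.

> Let $z$ be a factor of the yield whose letters have values in $M_e$. By replacing subtrees that lie in $z$, we can turn $z$ into a factor of the same value that is a concatenation of at most $(6m^2)^{\mathrm{ht}(e)}$ uniform factors.

The theorem is the case where $z$ is the whole yield and $e=h(z)^\omega$.

Consider the words derivable from a non-terminal $X$ whose letters have values in $M_e$. If there are any, call the shortlex-least one the *canonical word* of $X$. Call a node lying in $z$ *exceptional* if its yield is not canonical. The shortlex order is compatible with concatenation, so a node with a canonical yield has no exceptional descendant.

Among all replacements that preserve the value of $z$ and keep the values of its letters in $M_e$, choose one with the fewest exceptional nodes. The lowest exceptional nodes have disjoint yields. If there are none, $z$ is uniform. Otherwise let $\ell_1$ be the leftmost. Let $\ell_{i+1}$ be the first lowest exceptional node to the right of $\ell_i$ such that the word between the two has its value in $J_e$.

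The node $\ell_{m+1}$ does not exist. If it did, Lemma 2.1(ii) would let us give canonical yields to a non-empty subset of $\ell_1,\dots,\ell_m$ without changing the value of $z$. Their ancestors in $z$ were already exceptional, so the number of exceptional nodes would decrease.

Mark the first letter of each $\ell_i$. There may be further lowest exceptional nodes between $\ell_i$ and $\ell_{i+1}$, or after the last $\ell_i$. In that case let $g_i$ be the word between $\ell_i$ and the last of them, and mark $g_i$ together with the letter that follows it. By the choice of the $\ell_i$, we have $h(g_i)\notin J_e$.

The first letter of every lowest exceptional node is now marked. So no exceptional node lies in any of the at most $2m+1$ unmarked stretches, and these are uniform. Single letters are uniform too. Split each $g_i$ by Lemma 2.1(i), and apply the induction hypothesis separately to the at most $m^2$ resulting factors. The total number of uniform factors is at most
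$$m^2(6m^2)^{\mathrm{ht}(e)-1}+(m^2+m)+(2m+1)\le(6m^2)^{\mathrm{ht}(e)}.\qquad∎$$

## 4. Complexity of the Intersection Problem

### 4.1. Upper Bound

Fix a grammar $\mathcal G$ and a morphism $h:\Sigma^*\to M$. Let $a\ge1$ bound the arities of all sorts occurring in $\mathcal G$, including their argument sorts.

**Theorem 4.1.** *Let $\mathcal G$ have order at most $n$, and let $M\in\mathbf{DS}$ be given by its table. Put $N=|\mathcal G|+\log m+d$. For $n\ge3$, the set $h(L(\mathcal G))$ is computable in time $\exp_{n-1}(N^{O(1)})$. For $n=2$, it is computable in space $2^{N^{O(1)}}$.*

We first present derivations of $\mathcal G$ in a form to which Theorem 3.1 applies. We then read off intersection types from a derivation and count them.

#### Runs

We evaluate $\mathcal G$ on a variant of the Krivine machine (cf. [11]). A *name* is a fresh sorted constant. It has a *definition*, which is an applicative term over the symbols of $\mathcal G$ and older names. A *configuration* is a ground term $H\,c_1\cdots c_r$, where the $c_i$ are names and the *head* $H$ is a symbol or a name. There are three kinds of step.

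- **Call.** If $H$ is a name defined as $H'u_1\cdots u_j$, go to $H'c'_1\cdots c'_j\,c_1\cdots c_r$.
- **Rule.** If $H\,\tilde x\to u$ is a rule and $u[\tilde c/\tilde x]=H'u_1\cdots u_j$, go to $H'c'_1\cdots c'_j$.
- **Output.** If $H$ is a letter, output it and go to $c_1$.

In the first two cases each $c'_i$ is a fresh name defined as $u_i$, even when $u_i$ is itself a name.

A *run* is a sequence of steps from $S$ to $\mathsf{end}$. The outputs of runs are exactly the words of $L(\mathcal G)$. Step $t$ leads from time $t$ to time $t+1$. We identify a run with its word of steps over $\Sigma\cup\mathcal R\cup\{\mathsf{call}\}$, and give the value $1$ to rule and call steps. We write $h[t,t')$ for the value of steps $t,\dots,t'-1$.

A name is *pending* from its creation for as long as it remains an argument of the configuration. At no time does an existing definition mention a pending name. A name is *below* $c$ if it occurs in the definition of $c$ or of a name below $c$.

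Suppose that an order-1 name is called at time $t_0$, and that one of its arguments is called later. Let this first happen at time $t_1$, with the $i$-th argument. We call the interval $[t_0,t_1)$ a *use*, with *exit* $i$, and we call that argument its *exit name*.

**Example 4.2.** The rules $S\to A\,\mathsf b$ and $A\,f\to f\,(f\,\mathsf{end})$ give the run
$$S,\quad A\,c_1,\quad c_1c_2,\quad \mathsf b\,c_2,\quad c_2,\quad c_1c_3,\quad \mathsf b\,c_3,\quad c_3,\quad \mathsf{end}.$$
Here $c_1:=\mathsf b$, $c_2:=c_1\,\mathsf{end}$ and $c_3:=\mathsf{end}$. The uses are $[2,4)$ and $[5,7)$.

**Lemma 4.3.**

*(i) Suppose that $c$ is called at time $t$. Until one of its arguments is called, every name called subsequently is below $c$ or was created after time $t$.*

*(ii) No ground name that exists at the start of a use is called inside the use.*

*(iii) A name that is pending at some time in a use $[t_0,t_1)$ is never called after time $t_1$. Consequently, any two uses are nested or disjoint.*

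*Proof.* (i) Let $W$ consist of the names below $c$ and those created after time $t$. By induction, until an argument of $c$ is called, the configurations and the definitions of names in $W$ mention only $W$ and those arguments.

(ii) The exit name is pending at the start of the use, so it is below no name existing then. If such a ground name were called inside the use, then by (i) the exit name could never be called afterwards.

(iii) By (i), a name called after $t_1$ was created after $t_1$ or is below the exit name. In the second case it had ceased to be pending by time $t_0$. Finally, a use that starts at $t\in[t_0,t_1)$ ends with a call of a name pending at $t$, so it ends by $t_1$. ∎

The *key* of a non-ground name is its definition, with every ground name replaced by $\bullet$ and every other name $c'$ replaced by $\langle\text{key of }c'\rangle$. The *label* of a use consists of the key of the name called and the exit.

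Uses with the same label are interchangeable, even between different runs. By Lemma 4.3(i) and (ii), a use unfolds only definitions recorded in its key and definitions created during the use. So the steps of one use can be executed from the start of the other. They create names with the same keys and reach the argument with the same index. By Lemma 4.3(i), the rest of the run depends only on that argument and the names below it, so it is unaffected.

Now form a context-free grammar whose non-terminals are the labels and a start symbol. Each use in each run contributes a production from its label to its word of steps, with its maximal proper sub-uses replaced by their labels. Each run contributes a production for the start symbol in the same way. Every right-hand side begins with a letter.

By interchangeability and induction, every derivation tree from the start symbol is the tree of uses of a run. Theorem 3.1 therefore gives:

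**Lemma 4.4.** *If $M\in\mathbf{DS}$, then every element of $h(L(\mathcal G))$ is the value of a run that splits into at most $B$ segments, such that uses with the same label that are contained in the same segment have the same value.*

#### Types

We use a standard intersection type system (cf. [6]). The types of sort $\mathsf o$ are the elements of $M$. The types of sort $\kappa\to\kappa'$ are the expressions $\Phi\to\theta$, where $\Phi$ is a set of types of sort $\kappa$ and $\theta$ is a type of sort $\kappa'$. An environment assigns sets of types to variables or names. The rules are as follows.

- A variable or name has every type assigned to it by the environment.
- $\mathsf{end}:1$, and $b:\{s\}\to h(b)s$ for each letter $b$ and each $s\in M$.
- If $u:\Phi\to\theta$ and $u'$ has every type in $\Phi$, then $u\,u':\theta$.
- If $A\,\tilde x\to u$ is a rule and $x_1:\Phi_1,\dots,x_r:\Phi_r\vdash u:s$, then $A:\Phi_1\to\dots\to\Phi_r\to s$.

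Derivations are finite. Say that a closed term *realizes* $s$ if it generates a word of value $s$. It realizes $\Phi\to\theta$ if it maps realizers of all of $\Phi$ to realizers of $\theta$. By induction on derivations, a typed term realizes its type whenever realizers are substituted for its variables. Hence $S:s$ implies $s\in h(L(\mathcal G))$.

For the converse, fix a run with $T$ steps. The *frame* of time $t$ is the innermost use containing $t$, or the *top frame* $[0,T+1)$ if there is none. Write $\hat t$ for the right endpoint of this frame, and give the non-existent step $T$ the value $1$.

A *point* is a pair $(t,s)$ with $s\in M$, where $s=1$ if the frame of $t$ is the top frame. The element $s$ is a hypothetical value for what follows the frame. Typing each use for all such values makes its set of types depend only on its exit and its value.

For points, write $(t,s)\leadsto(t',s')$ if $t<t'<\hat t$, and $s'=s$ in case $t$ and $t'$ have the same frame. This relation is transitive, because frames are nested or disjoint.

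Let the configuration at time $t$ be $H\,c_1\cdots c_r$. Define, by downward induction on $t$,
$$\Delta_{t,s}(c)=\{\theta_{t',s'}\mid (t,s)\leadsto(t',s'),\ c\text{ is called at }t'\}\ \cup\ \{s\mid c\text{ is called at }\hat t\,\},$$
$$\theta_{t,s}=\Delta_{t,s}(c_1)\to\dots\to\Delta_{t,s}(c_r)\to h[t,\hat t)\,s.$$

By Lemma 4.3(i), at most one ground $c_i$ is ever called, and only once. By Lemma 4.3(ii), that call is not inside a use that starts after $t$. Hence:

$(*)$ If a ground $c_i$ is called at $t'\le\hat t$, then $\Delta_{t,s}(c_i)=\{h[t',\hat t)s\}$. Every other ground $c_i$ has $\Delta_{t,s}(c_i)=\emptyset$.

**Lemma 4.5.** *Let $(t,s)$ be a point and $H$ the head at time $t$. If $H$ is a symbol of $\mathcal G$, then $H:\theta_{t,s}$. If $H$ is a name, then its definition has type $\theta_{t,s}$ under $\Delta_{t,s}$. The derivations use only types $\theta_{t',s'}$ and their components.*

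*Proof.* We use downward induction on $t$, and write $\Delta$ for $\Delta_{t,s}$. If $H=\mathsf{end}$, the type is $1$. If $H$ is a letter, the claim follows from $(*)$.

Otherwise step $t$ unfolds a term $H'u_1\cdots u_j$. Let $H'd_1\cdots d_l$ be the next configuration, so that $d_i$ is defined as $u_i$ for $i\le j$. We first show
$$\Delta\vdash H':\theta',\qquad\text{where }\theta'=\Delta(d_1)\to\dots\to\Delta(d_l)\to h[t+1,\hat t)\,s.$$
There are three cases.

- If $t+1=\hat t$, then $H'$ is the exit name and $\theta'=s\in\Delta(H')$.
- If $t+1$ has the same frame as $t$, then $\theta'=\theta_{t+1,s}$. This lies in $\Delta(H')$ if $H'$ is a name. Otherwise the induction hypothesis applies.
- If a use $[t+1,t_1)$ begins, then $t_1\le\hat t$. By $(*)$ we have $\theta'=\theta_{t+1,s'}$ for $s'=h[t_1,\hat t)s$, and this lies in $\Delta(H')$.

Next let $i\le j$. The fresh name $d_i$ is not the exit name of the frame of $t$. So every member of $\Delta(d_i)$ is some $\theta_{t',s'}$, where $(t,s)\leadsto(t',s')$ and $d_i$ is called at $t'$. By induction, $\Delta_{t',s'}\vdash u_i:\theta_{t',s'}$.

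By transitivity, $\Delta_{t',s'}(c)\subseteq\Delta(c)$, except possibly when $c$ is the exit name of a use starting after $t$. Such a name is pending at a time when the definition $u_i$ exists, so it does not occur in $u_i$. Thus, under $\Delta$, the term $u_i$ has every type in $\Delta(d_i)$.

The application rule now types $H'u_1\cdots u_j$. For a call step the result is $\theta_{t,s}$. For a rule step the result is $h[t,\hat t)s$, and the only names in the term are $c_1,\dots,c_r$. The rule for non-terminals then gives $H:\theta_{t,s}$. ∎

In particular, $S$ has type $\theta_{0,1}$, which is the value of the run.

#### Counting types

Now take a run as in Lemma 4.4. Consider a time $t$ whose configuration $H\,c_1\cdots c_r$ has all its arguments of order at most 1. A *callback* of $t$ is a use that begins with a call of some $c_i$. By Lemma 4.3(i), the callbacks of $t$ are pairwise disjoint.

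Call $t$ *small* if there are two segments, possibly equal, such that every callback of $t$, with at most one exception, is contained in one of them. Otherwise call $t$ *large*. The *span* of a large time is the pair $(\alpha,\beta)$ of segments containing the first step of its first callback and the last step of its last callback. Necessarily $\alpha\neq\beta$.

**Lemma 4.6.** *For each sort, the number of types $\theta_{t,s}$ with $t$ small is at most*
$$K_0=m\bigl((am+1)^{2a+1}(2m+1)\bigr)^a.$$

*Proof.* Let $c_i$ have order 1. Within one segment, its uses with the same exit have the same value. So its uses exhibit at most $2a+1$ pairs of an exit and a value.

A use with exit $j$ and value $g$ contributes to $\Delta_{t,s}(c_i)$ exactly the types
$$\emptyset\to\dots\to\{s'\}\to\dots\to\emptyset\to gs'\qquad(s'\in M),$$
with $\{s'\}$ in position $j$. This contribution depends only on $(j,g)$.

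By Lemma 4.3(i), at most one call of $c_i$ does not begin a use. That call contributes types $\emptyset\to\dots\to\emptyset\to gs'$, either for one $s'$ or for all $s'$. Including the case of no such call, this gives at most $2m+1$ possibilities.

By $(*)$, there are at most $m+1$ possibilities for a ground argument. There are $m$ for the result. ∎

**Lemma 4.7.** *Let $t<t'$ be large times with the same span.*

*(i) If the head at $t$ is a name, then it is not the head at $t'$.*

*(ii) If both heads are non-terminals, then the head at $t'$ stems from a right-hand side instantiated at a time $\ge t$.*

*Proof.* Let the span be $(\alpha,\beta)$, and let $t^*$ be the right endpoint of the last callback of $t$. The time $t'$ precedes a step of $\alpha$, so $t'<t^*$. Call a time in $[t,t^*)$ *internal* if it lies in no callback of $t$.

The time $t'$ is internal. Otherwise, by Lemma 4.3(iii), one callback of $t$ would contain all callbacks of $t'$, and so would meet both $\alpha$ and $\beta$. Every other callback of $t$ would then be contained in $\alpha$ or in $\beta$, making $t$ small.

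Let $H\,c_1\cdots c_r$ be the configuration at $t$. No $c_i$ is called at an internal time. Such a call would not begin a use, so by Lemma 4.3(i) no callback of $t$ could follow it. This is impossible before $t^*$.

Let $W$ consist of the names below $H$, if $H$ is a name, and the names created by steps at internal times. By induction, the following mention only names in $W\cup\{c_1,\dots,c_r\}$:

- the definitions of names in $W$;
- the configurations at internal times after $t$;
- the configurations at which callbacks of $t$ begin.

Indeed, an internal call unfolds $H$ or a name in $W$, and a callback ends in one of its own arguments.

Since $H\notin W\cup\{c_1,\dots,c_r\}$, part (i) follows. If $H$ is a non-terminal, then every definition in $W$ is a subterm of a right-hand side instantiated at an internal time. This gives (ii). ∎

*Proof of Theorem 4.1.* Put $K=K_0+mB^2$, so that $K=2^{N^{O(1)}}$. Call a type *thin* if it and all its components satisfy two conditions:

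- in an order-1 type $\Phi_1\to\dots\to\Phi_r\to s$, we have $\sum_i|\Phi_i|\le1$;
- every set of order-2 types has at most $K$ elements.

The first restriction is the one Kobayashi and Ong use for disjunctive automata [8].

All the types $\theta_{t,s}$ are thin. The first condition is $(*)$. For the second, let $c$ be a name of order 2. Its calls at small times give at most $K_0$ types. By Lemma 4.7(i), it is called at no more than $B^2$ large times, each giving at most $m$ types.

By Lemmas 4.4 and 4.5 and soundness, $s\in h(L(\mathcal G))$ holds exactly when $S:s$ is derivable using thin types only.

*The case $n\ge3$.* A sort of order at most 1 has at most $(am+1)m$ thin types. A sort of order 2 has $2^{(am)^{O(1)}}$, and there are $2^{K(am)^{O(1)}}$ sets of at most $K$ of these. So a sort of order 3 has $\exp_2(N^{O(1)})$ thin types. Each further order adds one exponential, which gives $\exp_{n-1}(N^{O(1)})$ at order $n$. The derivable thin typings of non-terminals form a least fixed point. It is computed by iteration, in time polynomial in $|\mathcal G|$ and the number of thin types.

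*The case $n=2$.* A typing occupies $2^{N^{O(1)}}$ bits. Consider the non-deterministic algorithm that stores at most $(|\mathcal N|+1)K$ typings of non-terminals. It repeatedly discards a typing, or adds one that follows from the stored ones by one rule of $\mathcal G$. It accepts on obtaining $S:s$. This algorithm is sound.

For completeness, note that all names have order at most 1. For a time $t'>0$ with a non-terminal head, let its *parent* be the time at which the right-hand side containing that occurrence was instantiated. In the proof of Lemma 4.5, the typings at a time $t$ with a non-terminal head depend only on the non-terminal typings at times whose parent is $t$.

Process these times from last to first. Keep all typings obtained at small times, of which there are at most $|\mathcal N|K_0$. Keep those of a large time only until its parent has been processed. By Lemma 4.7(ii), the large times retained after each stage have distinct spans, so they account for at most $mB^2$ typings. A stage adds at most $m$ more, so the space suffices. Savitch's theorem completes the proof. ∎

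**Theorem 4.8.** *$\mathrm{INT}_n(\mathbf{DS})$ is in $(n-1)$-EXPTIME for $n\ge3$, in EXPSPACE for $n=2$, and in PSPACE for $n=1$. For arbitrary $\mathbf V$, $\mathrm{INT}_n(\mathbf V)$ is in $n$-EXPTIME.*

*Proof.* Let the automata have $q$ states in total, and let $M$ be the transition monoid of their disjoint union. Then $m\le q^q$ and $d\le q$, and the table of $M$ is computable in exponential time. The value of a word determines which automata accept it.

For arbitrary $\mathbf V$, Lemma 4.5 and $(*)$ still apply. With only the first thinness condition there are $\exp_{n-1}((am)^{O(1)})$ types, which gives $n$-EXPTIME.

If all the transition monoids lie in $\mathbf{DS}$, then so does $M$, as a submonoid of their product. Theorem 4.1 covers $n\ge2$.

For $n=1$, convert $\mathcal G$ in polynomial time to a context-free grammar with $k$ non-terminals. Put a dummy letter of value $1$ at the start of every right-hand side, and take a tree given by Theorem 3.1. In a subtree lying in a uniform factor, a repeated non-terminal on a branch can be cut out without changing the value. So we may assume that such subtrees have height at most $k$. Among the remaining nodes there are fewer than $B$ lowest ones, since they are disjoint and each spans a boundary between factors.

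Guess the tree from the top, keeping a list of goals $(X,s)$, each asserting that $X$ derives a word of value $s$. Always treat last the child that has the most of those lowest nodes. The list then has $O(k+\log B)$ groups of sibling goals. Each goal has polynomial size, so polynomial space suffices. ∎

### 4.2. Lower Bound

We use the following known results.

**Theorem 4.9.** *Fix $n\ge1$.*

*(i) (Engelfriet [3].) Non-deterministic order-$n$ pushdown automata with a two-way input and a polynomially bounded work tape accept exactly the languages in $n$-EXPTIME.*

*(ii) (Engelfriet [3].) For $n\ge2$, emptiness of one-way order-$n$ pushdown automata is $(n-1)$-EXPTIME complete.*

*(iii) (Knapik, Niwiński and Urzyczyn [5]; see [8, §3] for the time bound.) A one-way order-$n$ pushdown automaton can be converted in polynomial time into an equivalent order-$n$ grammar.*

Part (iii) is stated in those papers for tree generators. For the word version, represent non-deterministic choice by a branching terminal. Then replace that terminal by a non-terminal with one rule for each argument.

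The next lemma is a form of the familiar fact that every pseudovariety outside $\mathbf{DS}$ contains the Brandt monoid.

**Lemma 4.10.** *If $\mathbf V\not\subseteq\mathbf{DS}$, then $(\alpha\beta)^*$ is accepted by an automaton whose transition monoid lies in $\mathbf V$.*

*Proof.* Choose $M\in\mathbf V$, a regular $\mathcal J$-class $J$, and $x,y\in J$ with $xy\notin J$. Take idempotents $e\mathrel{\mathcal L}x$ and $f\mathrel{\mathcal R}y$. Then $ef\mathrel{\mathcal J}xy$, so $ef$ is strictly below $J$.

Since $e\mathrel{\mathcal J}f$, there are $p,q\in J$ with $pq=e$, $qp=f$, $pqp=p$ and $qpq=q$. The element $q^2=q\,ef\,q$ is strictly below $J$.

Map $\alpha$ to $(p,q)$ and $\beta$ to $(q,p)$ in $M\times M$. A non-empty word has its value in $J\times J$ exactly when its letters alternate. So $w\in(\alpha\beta)^*$ holds exactly when the value of $\beta w\alpha$ lies in $J\times J$. Take the automaton given by right multiplication on $M\times M$. ∎

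**Theorem 4.11.** *Let $\mathbf V$ be a pseudovariety. If $\mathbf V\not\subseteq\mathbf{DS}$, then $\mathrm{INT}_n(\mathbf V)$ is $n$-EXPTIME complete for every $n\ge1$. If $\mathbf V\subseteq\mathbf{DS}$, it is $(n-1)$-EXPTIME complete for every $n\ge3$.*

*Proof.* The upper bounds are Theorem 4.8. Hardness for $(n-1)$-EXPTIME holds with a trivial automaton, by Theorem 4.9(ii) and (iii).

Let $\mathbf V\not\subseteq\mathbf{DS}$. Fix a machine as in Theorem 4.9(i) and an input $x$. For each work cell $i$ and tape symbol $\gamma$, introduce letters $\alpha_{i,\gamma}$ and $\beta_{i,\gamma}$. Let $\mathcal A_{i,\gamma}$ check that the projection onto these two letters lies in $(\alpha_{i,\gamma}\beta_{i,\gamma})^*$. By Lemma 4.10, with all other letters acting as the identity, its transition monoid can be taken in $\mathbf V$.

Construct a one-way order-$n$ pushdown automaton that has $x$ built in. It keeps the machine's state and head positions in its control, and the machine's stack on its own stack. It proceeds as follows.

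1. It reads $\alpha_{i,\mathrm{blank}}$ for every cell $i$.
2. To simulate a move at cell $i$, it guesses the content $\gamma$ and a transition writing some $\gamma'$. It reads $\beta_{i,\gamma}\alpha_{i,\gamma'}$ and performs the stack operation.
3. In an accepting state it reads one letter $\beta_{i,\gamma}$ for each $i$, and accepts.

Consider a word accepted by this automaton and by all the $\mathcal A_{i,\gamma}$. Between moves, each cell has exactly one unmatched letter $\alpha_{i,\gamma}$, and $\gamma$ is its true content. So every guess is correct. Conversely, an accepting computation gives a word in the intersection. The construction takes polynomial time, and Theorem 4.9(iii) turns the pushdown automaton into a grammar. ∎

## 5. Applications

Theorem 4.1 does not require the monoid to come from small automata. It suffices that the monoid lies in $\mathbf{DS}$, has polynomial depth, and can be tabulated in exponential time. For each problem below, passing to a single automaton gives only $n$-EXPTIME.

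**Corollary 5.1.** *Let $n\ge3$. The following problems about a given order-$n$ grammar $\mathcal G$ are $(n-1)$-EXPTIME complete.*

*(i) Given a morphism $h$ into a permutation group, or into a matrix group over a finite field, and an element $g$, is $g\in h(L(\mathcal G))$?*

*(ii) Given a word $w$ by a straight-line program, is $w\in L(\mathcal G)$?*

*(iii) Given a Boolean combination of constraints $|w|_b\ge c$ and $|w|_b\equiv c\pmod{c'}$, with constants in binary, does some $w\in L(\mathcal G)$ satisfy it?*

*Proof.* For (i), the generated group has exponential size and depth 1.

For (ii), take the factors of $w$ together with a zero, where a product is zero if it is not a factor of $w$. This monoid has exponential size. Its only idempotents are $1$ and $0$, so it lies in $\mathbf{DS}$ and has depth 2.

For (iii), take the product of one cyclic monoid per constraint. It is commutative and has exponential size. Each factor has at most two idempotents, so the depth is at most one more than the number of constraints.

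Non-emptiness reduces to all three problems. For (ii), replace every letter by an identity non-terminal and ask for the empty word. ∎

## 6. Related Work

The algebraic classification of membership and intersection problems goes back to work such as that of Beaudry, McKenzie and Thérien [2]. The lower bound of Section 4.2 follows the pattern of Fleischer and Kufleitner's proof for monoids outside $\mathbf{DS}$ [4], with Engelfriet's machines in place of polynomial-space ones. The closest upper bound is that of Lohrey, Rosowski and Zetzsche [10] for context-free grammars over groups. The evaluation order at the end of Theorem 4.8 is the usual Horton–Strahler argument.

Intersection types for higher-order model checking are due to Kobayashi [6]. Kobayashi and Ong [8] saved one exponential by observing that, along a single path, a first-order function enters at most one argument. That is our first thinness condition. The second condition saves a further exponential in the size of the specification, and Theorem 4.11 shows that no such saving is possible outside $\mathbf{DS}$. Reading types off a machine run is in the spirit of the residuals of Salvati and Walukiewicz [11].

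Bounds on the number of uses of an argument also appear in the study of fixed languages by Kobayashi, Inaba and Tsukada [7], where they come from the size of the output. Here the output can be arbitrarily long, and the bound comes from the number of uniform segments. Uezato [13] has recently constructed fixed grammars of order $k+5$ with $k$-EXPTIME-complete languages. That result concerns data complexity, whereas in our problems the grammar is part of the input.

## 7. Conclusion

For grammars of order at least 3, the intersection problem has exactly two possible complexities, and $\mathbf{DS}$ is the boundary between them. At orders 1 and 2 we have the exact complexity outside $\mathbf{DS}$, but only upper bounds inside it. A finer classification at those two orders is not attempted here.
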